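\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\tR{\tilde{\mathbb{R}}}
\def\C{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\CP{\mathbb{CP}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}
\def\ve{\varepsilon}
\def\Ind{\operatorname{Ind}}

\begin{document}

\title[Spin bordism Seiberg-Witten invariants]
{Spin Bordism Seiberg-Witten Invariants of \\ Connected Sums and of Spin $4$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sasahira showed that the spin bordism class of the Seiberg-Witten moduli space is non-trivial for certain connected sums of two or three K\"ahler surfaces.
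We calculate this class for a connected sum of any $l$ closed $4$-manifolds with $b^+>0$, with no assumption on their first Betti numbers or on the dimensions of their moduli spaces.
It is $\eta^{l-1}$ times the product of the classes of the summands if all their Dirac indices are even, and it is zero otherwise.
This gives a necessary and sufficient condition for non-triviality, and shows that the class always vanishes for $l\geq 4$.
We also calculate the class for the spin structure of an arbitrary spin $4$-manifold with $b^+>1$, whenever the dimension of the moduli space is not divisible by $4$.
\end{abstract}

\maketitle

\section{Introduction}

The invariants which E. Witten obtained from the monopole equations (\cite{W}) vanish for a connected sum of two $4$-manifolds with $b^+>0$.
The equations on such a sum still carry information.
M. Furuta's method of finite dimensional approximation (\cite{F}) led S. Bauer and Furuta to an invariant in stable cohomotopy (\cite{BF}), and Bauer proved that it survives on certain sums of up to four almost complex $4$-manifolds with $b_1=0$ (\cite{B}).

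To treat the case $b_1>0$, H. Sasahira introduced a spin bordism invariant (\cite{S}).
Let $M$ be an oriented closed $4$-manifold with $b^+(M)>1$, let $\cL$ be a spin$^c$ structure, and let $\Ind(D)$ be the index bundle of the Dirac operators over $T=H^1(M;\R)/H^1(M;\Z)$.
Suppose that the rank and the first Chern class of $\Ind(D)$ are even.
Then a square root of $\det\Ind(D)$ makes the moduli space $\cM$ into a spin manifold, and we get classes
\[
\sigma_M\in\Omega^{spin}_d(T),\qquad \sigma^0_M\in\Omega^{spin}_d,\qquad d=\dim\cM .
\]
The main theorem of \cite{S} says that $\sigma^0_M\neq0$ for a sum of two or three manifolds, each of which is a $K3$ surface or a product of two surfaces of odd genus.
M. Ishida and Sasahira extended it to almost complex summands which have odd Seiberg-Witten invariant and satisfy the above parity conditions (\cite[Theorem A]{IS}).
In both papers the moduli space of each summand is a finite set, so that $\cM$ is a union of tori.

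We improve this theorem in two directions.
First we remove all the assumptions on the summands.
Let $M=\#_{j=1}^lM_j$ with $l\geq 2$ and $b^+(M_j)>0$, and let $\eta$ be the generator of $\Omega_1^{spin}$.
We prove that, whenever $\sigma_M$ is defined,
\[
\sigma_M=\eta^{l-1}\,\sigma_{M_1}\times\cdots\times\sigma_{M_l}
\]
if the Dirac index of every summand is even, and that $\sigma_M=0$ otherwise (Theorem \ref{sum thm}).
From this we obtain a necessary and sufficient condition for $\sigma_M\neq0$ (Theorem \ref{criterion}).
In particular the bound $l\leq3$ of \cite{S} holds for all $4$-manifolds and in all dimensions $d$.
This may be compared with the nilpotency theorem of Furuta, Y. Kametani and N. Minami (\cite{FKM2}), which concerns the stronger Bauer-Furuta invariant, but in which the number of summands depends on the manifold.

Secondly we remove the assumption that $M$ is a connected sum, in the case where $\cL$ comes from a spin structure.
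Write the signature as $\tau(M)=-16k$.
The quaternionic structure of the Dirac operator attaches a sign to each of the $2^{b_1}$ points of order at most $2$ in $T$.
Let $\Gamma$ be the sum of these signs.
We show that
\[
\sigma^0_M=\bigl(2^{\,k-1-(d+\rho)/2}\,\Gamma\bigr)\,\mu_d
\qquad\text{if } d\equiv\rho \bmod 8,\quad \rho=1,2,
\]
where $\mu_d$ is the non-zero class in $\Omega_d^{spin}$ represented by a framed manifold, and that $\sigma_M^0=0$ if $d\equiv3,5,6,7 \bmod 8$ (Theorem \ref{spin thm}).
In the remaining dimensions $\sigma^0_M$ is determined by the ordinary Seiberg-Witten invariants.
It follows, for example, that Sasahira's theorem for sums of $K3$ surfaces and $4$-tori holds for every spin $4$-manifold with the same cohomology ring.

The second result has several predecessors.
The ordinary invariant of a spin structure was computed modulo $2$ for homotopy $K3$ surfaces and homology tori in \cite{MS,RS}, and in general by D. Baraglia (\cite{Ba}).
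Non-vanishing of the Bauer-Furuta invariant was proved for rational cohomology $K3\#K3$'s in \cite{FKM1}, and for certain spin manifolds with $b_1=4$, $b_2=50$ and $\tau=-32$ in \cite{FKMM}.
Like these works, we use the $Pin(2)$-symmetry.
The bordism in \S\ref{fixed} is a geometric form, for arbitrary $b_1$, of a transfer identity which T. Liu and Y. Qin applied to the ordinary invariant (\cite[Proposition 4.1]{LQ}).

Corollaries \ref{sphere} and \ref{converse} use the recent proof of the simple type conjecture by He, Li and Wang (\cite{HLW}).
Nothing else depends on it.
We do not decide whether a class $\mu_d$ with $d\geq9$ occurs as the invariant of a $4$-manifold.
We will see that a negative answer would imply open cases of the $11/8$ conjecture (Remark \ref{open}).

\section{Finite dimensional approximations and spin bordism}

In \S\ref{maps} we recall the invariant of \cite{S}, in a form which applies to products and restrictions of finite dimensional approximations.
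In \S\ref{numbers} we examine its characteristic numbers.
All $4$-manifolds are smooth, closed, connected and oriented.

\subsection{Monopole maps}\label{maps}

Let $T=\R^n/\Z^n$, let $V_\C\to T$ be a hermitian vector bundle, and let $W_\C$ be a hermitian vector space.
For integers $c\geq0$ and $b\geq1$ put
\[
V=V_\C\oplus\underline{\R}^c,\qquad W=W_\C\oplus\R^c\oplus\R^b .
\]
The group $U(1)$ acts by scalars on the complex parts.

\begin{definition}
A \emph{monopole map} is a smooth $U(1)$-equivariant map $f:D(V)\to W$ from a disk bundle of $V$, which has no zero on the boundary and satisfies $f(x,0,y)=(0,y,0)$ for $x\in T$, $y\in\R^c$.
We put
\[
I=[V_\C]-[\underline{W}_\C]\in K(T),\qquad a=\operatorname{rank}I,\qquad d=2a+n-b-1 .
\]
\end{definition}

We also allow products of disk bundles as domains, and round corners without comment.
Then a product of monopole maps is a monopole map.

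Take a small non-zero $w\in\R^b$.
The action on $N=f^{-1}(w)$ is free, so after an equivariant perturbation $w$ is a regular value.
Then $\cM=N/U(1)$ is a closed $d$-manifold with a map $\pi:\cM\to T$ and a line bundle $H=(N\times\C)/U(1)$.
We also write $H$ for the universal line bundle on $\CP^\infty$.
The derivative of $f$ and the generator of the action give an isomorphism
\begin{equation}\label{tangent}
T\cM\oplus\underline{\R}^{1+c+b}\oplus(W_\C\otimes H)\cong
\underline{\R}^{n+c}\oplus(\pi^*V_\C\otimes H).
\end{equation}
Thus $T\cM$ is stably the pull-back of the virtual bundle $I\otimes H$ on $T\times\CP^\infty$.
Put $u=c_1(H)$.
The numbers $\langle u^i\pi^*\gamma,[\cM]\rangle$, for $\gamma\in H^*(T;\Z)$, are called the \emph{ordinary invariants} of $f$.

Consider the condition
\[
(*)\qquad a\equiv0 \bmod 2,\qquad c_1(I)\equiv0\bmod2 .
\]
If it holds, choose a line bundle $L$ on $T$ with an isomorphism $L^{\otimes2}\cong\det I$.
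A square root of the determinant defines a spin structure on a complex bundle, so $L\otimes H^{\otimes a/2}$ defines one on $I\otimes H$.
Since $\CP^\infty$ is simply connected, this is the unique spin structure whose restriction to $T\times\{pt\}$ is the one defined by $L$.
By (\ref{tangent}), $\cM$ becomes a spin manifold.
We write
\[
\sigma(f)=[\cM,\pi]\in\Omega^{spin}_d(T),\qquad \sigma^0(f)=[\cM]\in\Omega_d^{spin}.
\]
We omit $L$ from the notation, and also the orientations, which affect only the sign.
For $b>1$ these classes do not depend on $w$.
For $b=1$ we fix either of the two directions of $w$.

For $K\subset\{1,\dots,n\}$ let $T_K$ be the subtorus spanned by the coordinates in $K$.
The restriction $f_K$ of $f$ over $T_K$ is a monopole map, and its moduli space $\cM_K$ is the transverse inverse image of $T_K$ in $\cM$.
Since $T$ is stably a wedge of spheres, taking these inverse images gives an isomorphism
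\begin{equation}\label{split}
\Omega^{spin}_d(T)\cong\bigoplus_K\Omega^{spin}_{d-n+|K|},\qquad
\sigma(f)\longmapsto(\pm\sigma^0(f_K))_K .
\end{equation}

Now let $M$ be a $4$-manifold with $b^+(M)>0$ and a spin$^c$ structure $\cL$.
Subtract the constant curvature term from the Seiberg-Witten map.
Its finite dimensional approximation (\cite{BF}) is then a monopole map with $n=b_1(M)$, $b=b^+(M)$ and $I=\Ind(D)$, and $w$ plays the role of the perturbation.
The ordinary invariants are the Seiberg-Witten invariants, and $(*)$ is the condition of \cite{S}.
For $b^+(M)>1$ the classes $\sigma_M=\sigma(f)$ and $\sigma^0_M=\sigma^0(f)$ are Sasahira's invariants.
For $b^+(M)=1$ we use the same notation, for any choice of $f$ and $w$.

\begin{theorem}[{\cite[Theorem 1.1]{B}}]\label{Bauer}
Let $f_j$ be a finite dimensional approximation for $(M_j,\cL_j)$.
After stabilization, a finite dimensional approximation for $(\#_jM_j,\#_j\cL_j)$ is $U(1)$-equivariantly homotopic to $\prod_jf_j$, through maps with no zero on the boundary.
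\end{theorem}

On configurations with vanishing spinor, Bauer's homotopy is a path of injective affine maps which do not depend on the point of $T$.
Their images have codimension $b$.
If $b>1$, a generic small value misses all of them, and its inverse image gives a spin bordism over $T$.
Hence $\sigma_{\#M_j}=\sigma(\prod_j f_j)$, as in \cite{S,IS}.

\subsection{Characteristic numbers of moduli spaces}\label{numbers}

Recall that
\[
KO_*=\Z[\eta,\xi,\beta^{\pm1}]/(2\eta,\ \eta^3,\ \eta\xi,\ \xi^2-4\beta),
\]
where $\eta,\xi,\beta$ have degrees $1,4,8$.
For a closed spin $d$-manifold $Y$ and $E\in KO(Y)$, put $\alpha(Y;E)=\langle E,[Y]\rangle\in KO_d$ and $\alpha(Y)=\alpha(Y;1)$.
The map $\alpha$ is multiplicative, and $\alpha(Y)=\hat A(Y)\beta^i$ for $d=8i$.

The $KO$-Pontryagin classes $\pi^i$ of an oriented bundle are integral combinations of its exterior powers.
The series $\pi_t=\sum\pi^it^i$ takes direct sums to products, and $\pi_t(\zeta)=1+t(\zeta-2)$ for an oriented plane bundle $\zeta$.
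For a sequence $J=(j_1,\dots,j_p)$ of positive integers put $\pi^J=\pi^{j_1}\cdots\pi^{j_p}$, and put $\pi^\emptyset=1$.

\begin{theorem}[\cite{ABP}]\label{ABP}
A closed spin manifold $Y$ is a spin boundary if and only if its Stiefel-Whitney numbers and all the numbers $\alpha(Y;\pi^J(TY))$ vanish.
For $d>0$, the image of framed bordism in $\Omega_d^{spin}$ is zero unless $d\equiv1,2\bmod8$.
In these dimensions it has one non-zero element $\mu_d$, and $\alpha(\mu_d)\neq0$.
\end{theorem}

The only non-zero characteristic number of $\mu_d$ is $\alpha$.
We have $\mu_1=\eta$ and $\mu_2=\eta^2$, while $\eta^3=0$ in $\Omega_3^{spin}$.

\begin{proposition}\label{framed}
$(1)$ Let $Y$ be a product of moduli spaces of monopole maps satisfying $(*)$, and let $p\geq1$.
Then $\eta^p[Y]\neq0$ in $\Omega_*^{spin}$ if and only if $\eta^p\alpha(Y)\neq0$ in $KO_*$.

$(2)$ Let $f$ satisfy $(*)$.
If $d\equiv0\bmod4$, then $\sigma^0(f)$ is determined by $I$ and the ordinary invariants.
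If $d>0$ and the ordinary invariants vanish, then either $\sigma^0(f)=0$, or $d\equiv1,2\bmod 8$ and $\sigma^0(f)=\mu_d$.
\end{proposition}

\begin{proof}
The ring $K(T)$ is generated by line bundles, and hence so is its additive group.
By (\ref{tangent}), $TY$ is therefore stably of the form $r(\sum n_i\ell_i)$, where $n_i\in\Z$, the $\ell_i$ are line bundles, and $r:K\to KO$ is the realification.
Thus
\[
\pi_t(TY)=\prod_i\bigl(1+t\,r(\ell_i-1)\bigr)^{n_i}.
\]
We have $r(x)y=r(x\cdot(y\otimes\C))$.
So for $J\neq\emptyset$ we can write $\pi^J(TY)=r(E_J)$, where $E_J$ is a Laurent polynomial in the $\ell_i$.
It follows that $\alpha(Y;\pi^J(TY))$ is the image under $r:K_*\to KO_*$ of the index of the complex Dirac operator twisted by $E_J$.

Since $\eta\, r(x)=0$ for every $x$, the $KO$-characteristic numbers of $\eta^p[Y]$ with $J\neq\emptyset$ vanish.
Its Stiefel-Whitney numbers vanish because it has a circle factor.
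Now (1) follows from Theorem \ref{ABP}.

For (2), take $Y=\cM$.
By the index theorem, the index twisted by $E_J$ and the number $\hat A(\cM)$ are rational linear combinations of ordinary invariants.
The Stiefel-Whitney numbers are reductions of Chern numbers of $I\otimes H$, which are ordinary invariants too.
The only characteristic number left is $\alpha(\cM)$ for $d\equiv1,2\bmod8$.
\end{proof}

The following theorem is proved in a recent preprint.
We use it in the form quoted in \cite[Theorem 2.1]{LQ}.

\begin{theorem}[\cite{HLW}]\label{simple}
If $b^+(M)>1$ and $d$ is positive and even, then $\langle u^{d/2},[\cM]\rangle=0$.
\end{theorem}

Together with Proposition \ref{framed}, it gives the following.

\begin{corollary}\label{sphere}
Suppose that $b_1(M)=0$, $b^+(M)>1$, $d>0$ and $(*)$ holds.
Then either $\sigma_M=0$, or $d\equiv1,2\bmod8$ and $\sigma_M=\mu_d$.
\end{corollary}

\section{Moduli spaces of connected sums}

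The moduli space of a product of two monopole maps is a circle bundle over the product of the two moduli spaces, and in general the bundle is non-trivial.
In \S\ref{circle} we show that spin bordism does not see its twisting.
We deduce the connected sum formula in \S\ref{formula}, and decide when the result is non-zero in \S\ref{nontrivial}.

\subsection{Circle bundles}\label{circle}

Let $Y$ be a closed spin manifold and $p:S\to Y$ a principal $U(1)$-bundle.
The generator of the action gives $TS\cong p^*TY\oplus\underline{\R}$.
We equip $S$ with the spin structure pulled back from $Y$ by this isomorphism.

\begin{lemma}\label{circle lemma}
We have $[S,p]=\eta\,[Y,\mathrm{id}]$ in $\Omega_*^{spin}(Y)$.
\end{lemma}

\begin{proof}
The bundle is induced from $S^{4m+1}\to\CP^{2m}$ by a map $g:Y\to\CP^{2m}$.
The fibers of $S^{4m+1}\to\CP^{2m}$ are framed by the action, so the fiberwise Pontryagin-Thom construction gives a stable cohomotopy class $\theta$ of degree $-1$ on $\CP^{2m}$.
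Its restriction to a point is the circle with the invariant framing, which is $\eta$.
By the definition of the cap product in bordism, $[S,p]=g^*\theta\cap[Y,\mathrm{id}]$.
The unit of $MSpin$ factors through $MSU$.
Hence it suffices to show that $\theta-\eta$ has zero image in the reduced group $\widetilde{MSU}{}^{-1}(\CP^{2m})$.

We show that this group is zero.
Filter $\CP^{2m}$ by the subspaces $\CP^{2i}$.
The quotient $Q_i=\CP^{2i}/\CP^{2i-2}$ has two cells, of dimensions $4i-2$ and $4i$.
The attaching map is stably $\eta$, because $Sq^2u^{2i-1}=u^{2i}$.
So there is an exact sequence
\[
\Omega^{SU}_{4i}\xrightarrow{\ \eta\ }\Omega^{SU}_{4i+1}\longrightarrow
\widetilde{MSU}{}^{-1}(Q_i)\longrightarrow\Omega^{SU}_{4i-1}.
\]
By the results of Conner and Floyd (\cite{CF}), $\Omega^{SU}_{4i-1}=0$, and every element of odd degree in $\Omega_*^{SU}$ is a multiple of $\eta$.
Therefore $\widetilde{MSU}{}^{-1}(Q_i)=0$ for all $i$, and the claim follows by induction on $m$.
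\end{proof}

\subsection{A connected sum formula}\label{formula}

Let $f_1,f_2$ be monopole maps and put $f=f_1\times f_2$.
Then $T=T_1\times T_2$, $I=I_1+I_2$ and $d=d_1+d_2+1$.
Assume that $f$ satisfies $(*)$.
Then $c_1(I_1)$ and $c_1(I_2)$ are even, and $a_1\equiv a_2\bmod2$.
The square roots of $\det I$ form a torsor over $H^1(T_1;\Z_2)\oplus H^1(T_2;\Z_2)$.
So $L=L_1\otimes L_2$ for square roots $L_j$ of $\det I_j$.
When $a_j$ is even we use $L_j$ to define $\sigma(f_j)$.

\begin{proposition}\label{product}
If $a_1$ and $a_2$ are even, then $\sigma(f)=\eta\,\sigma(f_1)\times\sigma(f_2)$.
If they are odd, then $\sigma(f)=0$.
\end{proposition}

\begin{proof}
Take $w=(w_1,w_2)$.
Then $\cM=(N_1\times N_2)/U(1)$ is the unit circle bundle of $\Lambda=H_1\otimes H_2^{-1}$ over $\cM_1\times\cM_2$.
Since $df=df_1\oplus df_2$, the stable isomorphism (\ref{tangent}) for $\cM$ is the sum of those for $\cM_1$ and $\cM_2$ and of the trivialization of the vertical tangent bundle by the circle action.

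Classify $H_j$ by a map to $\CP^m$, with $m\geq1$.
The circle bundle of $\Lambda$ over $X=T\times\CP^m\times\CP^m$ is
\[
X'=T\times\bigl((S^{2m+1}\times S^{2m+1})/U(1)\bigr),
\]
and $\cM$ is its pull-back to $\cM_1\times\cM_2$.
On $X'$ the bundles $H_1,H_2$ are identified with $H$, and so $\zeta=I_1\otimes H_1+I_2\otimes H_2$ is identified with $I\otimes H$.
The second factor of $X'$ is simply connected.
Hence $\zeta|_{X'}$ has exactly one spin structure which is given by $L$ on $T\times\{pt\}$.
This is the one which induces the spin structure of $\cM$.

Suppose that $a_1,a_2$ are even.
The sum of the spin structures on $I_1\otimes H_1$ and $I_2\otimes H_2$ is given by $L$ on $T\times\{pt\}$.
So the spin structure of $\cM$ is pulled back from $\cM_1\times\cM_2$.
We apply Lemma \ref{circle lemma} and push forward to $T$.

Suppose that $a_1,a_2$ are odd.
Let $P\to\cM_1\times\cM_2$ be the disk bundle of $\Lambda$.
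Its tangent bundle is stably the pull-back of $\zeta+\Lambda$.
On $X$ this virtual bundle has the spin structure defined by the square root
\[
L\otimes H_1^{\otimes(a_1+1)/2}\otimes H_2^{\otimes(a_2-1)/2}
\]
of its determinant.
On $X'$ the bundle $\Lambda$ is trivialized by the outward normal and the generator of the circle action.
So we get a spin structure on $\zeta|_{X'}$, which induces the boundary spin structure on $\partial P=\cM$.
It is given by $L$ on $T\times\{pt\}$, and hence it is the one described above.
Since $\pi$ extends over $P$, we have $\sigma(f)=0$.
\end{proof}

\begin{theorem}\label{sum thm}
Let $M=\#_{j=1}^lM_j$ with $l\geq2$ and $b^+(M_j)>0$ for all $j$.
Let $\cL=\#_{j=1}^l\cL_j$ be any spin$^c$ structure satisfying $(*)$, and let $a_j$ be the Dirac index of $\cL_j$.
Then
\[
\sigma_M=
\begin{cases}
\eta^{l-1}\,\sigma_{M_1}\times\cdots\times\sigma_{M_l}&\text{if every $a_j$ is even,}\\
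0&\text{otherwise.}
\end{cases}
\]
In particular $\sigma_M=0$ if $l\geq4$.
\end{theorem}

\begin{proof}
By Theorem \ref{Bauer}, $\sigma_M=\sigma(\prod_jf_j)$.
If some $a_j$ is odd, apply Proposition \ref{product} to $f_j$ and the product of the other factors.
Otherwise apply it $l-1$ times.
The last assertion follows from $\eta^3=0$.
\end{proof}

The assumption $b^+(M_j)>0$ loses nothing, since a summand with $b^+=0$ can be absorbed into any other summand.

\subsection{A necessary and sufficient condition for non-triviality}\label{nontrivial}

\begin{definition}
Let $f$ be a monopole map with a square root of $\det I$.
We define its \emph{order} $o(f)\in\{0,1,\infty\}$.
If $a$ is odd, put $o(f)=\infty$.
If $a$ is even, put
\begin{itemize}
\item $o(f)=0$ if some $\cM_K$ has dimension divisible by $8$ and odd $\hat A$-genus;
\item $o(f)=1$ if this is not so, but some $\cM_K$ has dimension congruent to $1$ modulo $8$ and $\alpha(\cM_K)\neq0$;
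\item $o(f)=\infty$ otherwise.
\end{itemize}
\end{definition}

The condition $o(f)=0$ can be read off from $I$ and the ordinary invariants.
It holds, for example, if $a$ is even, $d=0$ and the Seiberg-Witten invariant is odd.
So the next theorem contains the non-vanishing of $\sigma_M$ for the manifolds of \cite{S} and \cite{IS}.

\begin{theorem}\label{criterion}
Let $M$ and $\cL$ be as in Theorem \ref{sum thm}, and let $o_j$ be the order of a finite dimensional approximation for $(M_j,\cL_j)$.
Then $\sigma_M\neq0$ if and only if
\[
l+\sum_{j=1}^lo_j\leq3 .
\]
The same is true for $\sigma^0_M$ if the orders are defined by using only the full moduli spaces.
\end{theorem}

\begin{proof}
If some $a_j$ is odd, both conditions fail.
Otherwise the components of $\sigma_M$ in (\ref{split}) are the classes $\eta^{l-1}\prod_j[(\cM_j)_{K_j}]$, and $\sigma_M^0$ is the component given by the full moduli spaces.
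By Proposition \ref{framed}, such a class is non-zero exactly when
\[
\eta^{l-1}\prod_j\alpha\bigl((\cM_j)_{K_j}\bigr)\neq0\quad\text{in }KO_* .
\]
Since $l\geq2$ and $2\eta=\eta\xi=\eta^3=0$, this happens exactly when each factor is an odd multiple of some $\beta^i$ or is of the form $\eta\beta^i$, and at most $3-l$ factors are of the second kind.
\end{proof}

When $b_1=0$ the condition takes a simple form.
Let us call $(M_j,\cL_j)$ \emph{odd} if $d_j=0$, $b^+(M_j)\equiv3\bmod4$ and its Seiberg-Witten invariant is odd.

\begin{corollary}\label{converse}
Let $M$ and $\cL$ be as in Theorem \ref{sum thm}, with $b_1(M)=0$.
Then $\sigma_M\neq0$ if and only if one of the following holds.

$(1)$ $l$ is $2$ or $3$, and all the summands are odd.

$(2)$ $l=2$, one summand is odd, and the invariant of the other is $\mu_{8i+1}$ for some $i\geq0$.
\end{corollary}

\begin{proof}
We may assume that every $a_j$ is even.
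If $b^+(M_j)=1$, then $d_j=2a_j-2\equiv2\bmod4$ and $o_j=\infty$.
If $b^+(M_j)>1$, Corollary \ref{sphere} shows that $o_j=0$ exactly when the summand is odd, and $o_j=1$ exactly when its invariant is some $\mu_{8i+1}$.
Now apply Theorem \ref{criterion}.
\end{proof}

Thus for three summands with $b_1=0$ the sufficient condition of \cite{IS}, including the existence of almost complex structures, is also necessary.

\section{Moduli spaces of spin $4$-manifolds}

In \S\ref{signs} we define the number $\Gamma$.
In \S\ref{fixed} we express the invariant of a spin structure in terms of it.
In \S\ref{examples} we give examples and an application.

\subsection{Signs on the Jacobian torus}\label{signs}

Let $G=Pin(2)=U(1)\cup jU(1)\subset Sp(1)$.
It acts on $\HH$ by left multiplication, and on $\tR=\R$ through $G/U(1)=\{\pm1\}$.
We call a monopole map $f$ a \emph{$G$-monopole map} if $b>1$, the $U(1)$-actions are extended to orthogonal $G$-actions for which $f$ is equivariant, and $j$ acts by $-1$ on $T$, $\R^c$ and $\R^b$.
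Then $j:(V_\C)_x\to(V_\C)_{-x}$ is antilinear with $j^2=-1$, and $W_\C\cong\HH^m$ for some $m$.
The index is even, and we write $a=2k$.
By stabilizing we assume that $V_\C\neq0$.

If $\cL$ comes from a spin structure and $b^+(M)>1$, the finite dimensional approximation can be chosen to be a $G$-monopole map, with $k=-\tau(M)/16$ (see \cite{F,FK,Ba}).
Products of $G$-monopole maps and their restrictions $f_K$ are again $G$-monopole maps.

The map $-1$ acts trivially on $H^2(T;\Z)$ and pulls $V_\C$ back to its conjugate.
So $c_1(I)=0$, the condition $(*)$ holds, and every square root $L$ is a trivial bundle.

A quaternionic hermitian vector space has unitary bases of the form $v_1,jv_1,\dots,v_r,jv_r$.
Since $Sp(r)\subset SU(2r)$, the element $v_1\wedge jv_1\wedge\dots\wedge v_r\wedge jv_r$ does not depend on the basis.
It is fixed by $j$, and we call it the \emph{standard volume element}.
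Using that of $W_\C$, we identify $\det I$ with $\det V_\C$.

\begin{lemma}\label{section}
The square $s_0$ of a unit section of $L$ is homotopic to a $j$-invariant unit section $s$ of $\det V_\C$.
\end{lemma}

\begin{proof}
Write $js_0(x)=\phi(x)s_0(-x)$ with $\phi:T\to U(1)$.
Since $j^2=1$ on $\det V_\C$, we have $\phi(-x)=\phi(x)$.
So $\phi$ is null-homotopic, and $\phi=e^{2i\psi}$ for a real function $\psi$.
The difference $\psi(x)-\psi(-x)$ is constant and vanishes at $0$.
Hence $s=e^{i\psi}s_0$ is invariant.
\end{proof}

\begin{definition}
Fix such a section $s$, and put $T[2]=\{x\in T\mid 2x=0\}$.
For $x\in T[2]$ the fiber $(V_\C)_x$ is quaternionic, and $s(x)$ is $\ve(x)$ times its standard volume element, where $\ve(x)=\pm1$.
We define
\[
\Gamma=\sum_{x\in T[2]}\ve(x).
\]
\end{definition}

These signs involve only the family of Dirac operators and $L$, and not the non-linear equations.
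They represent the invariant of quaternionic bundles which goes back to \cite{FKMM}; see \cite{DG}.
If $n=0$, then $\Gamma=\pm1$.

For a spin representation $U$ of even dimension, let $e(U)$ be its Euler class in complex $K$-theory, that is, the difference of the two half-spin representations.
We write $\chi_g$ for the value of a character at $g$.
If $g$ acts with rotation angles $\theta_i$, then $|\chi_g(e(U))|=\prod|2\sin(\theta_i/2)|$.
The representations $\HH$ and $\tR^4$ are spin, since $G$ acts on each of them through $Sp(1)$.
We have
\begin{equation}\label{euler}
e(\HH)=2-\HH,\qquad \chi_j(e(\HH))=2,\qquad\chi_j(e(\tR^4))=\pm4 .
\end{equation}

\begin{lemma}\label{lift}
The action of $G$ on $V_\C$ lifts to the spin structure defined by $L$.
If $V_\C$ has rank $2r$, then $\chi_j(e((V_\C)_x))=\ve(x)2^r$ for $x\in T[2]$.
\end{lemma}

\begin{proof}
Let $P$ be the $SU(2r)$-bundle of unitary frames $p:\HH^r\to(V_\C)_x$ which take the standard volume element to $s(x)$.
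The spin structure is $P\times_{SU(2r)}Spin(4r)$.
For $g\in G$ let $g_0$ be its action on $\HH^r$, and let $\tilde g_0\in Spin(4r)$ be given by the unique lift of the action of $Sp(1)$.
Since $s$ is $j$-invariant, $gpg_0^{-1}$ belongs to $P$.
Conjugation by $\tilde g_0$ on $SU(2r)\subset Spin(4r)$ agrees with conjugation by $g_0$.
So
\[
g\cdot[p,q]=[gpg_0^{-1},\tilde g_0q]
\]
is well defined, and it is the required lift.

Let $x\in T[2]$ and take a $G$-linear unitary frame $p_0$ at $x$.
If $\ve(x)=1$, then $p_0\in P$ and $j$ acts by $\tilde j_0$, so the character is $2^r$.
If $\ve(x)=-1$, let $C$ be multiplication by $i$ on the first summand of $\HH^r$ and the identity on the others.
Then $p=p_0C\in P$ and $jpj_0^{-1}=pC^{-2}$.
So on the first summand $j$ acts by $(j,-1)\in Sp(1)\times SU(2)=Spin(4)$, instead of $(j,1)$.
The traces on the two half-spin representations change from $0,2$ to $0,-2$, and the character is $-2^r$.
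\end{proof}

\subsection{A fixed point formula}\label{fixed}

Let $f$ be a $G$-monopole map.
The group $G$ acts freely where the $V_\C$-component is non-zero, so we may assume that $w$ and $-w$ are regular values.

\begin{lemma}\label{conjugation}
If $d\equiv2\bmod4$, then every polynomial in $u$ and the classes $\pi^*c_i(I)$ has zero integral over $\cM$.
In particular the Stiefel-Whitney numbers of $\cM$ vanish.
\end{lemma}

\begin{proof}
The element $j$ induces a diffeomorphism from $\cM$ to $\cM'=f^{-1}(-w)/U(1)$.
It changes the orientations of the total space of $V$, of $W$ and of the orbits by $(-1)^{n+c}$, $(-1)^{c+b}$ and $-1$.
The product of these signs is $(-1)^d=1$.
On the other hand $j$ pulls $H$ and $\pi^*I$ back to their conjugates, so it multiplies a polynomial of degree $d$ by $(-1)^{d/2}=-1$.
Since $b>1$, the manifolds $\cM$ and $\cM'$ are bordant over $T\times\CP^\infty$.
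So the integral is equal to its negative.
\end{proof}

We use equivariant $KO$-homology $KO^G_*$, and reduce degrees modulo $8$.
By the equivariant Thom isomorphism (\cite{A}), a compact spin $G$-manifold has a fundamental class in this theory.
Put $EG=\HH^\infty\setminus\{0\}$ and consider the exact sequence
\[
KO^G_4(pt)\longrightarrow KO_4^G(\HH^\infty,EG)\xrightarrow{\ \partial\ }KO_3^G(EG).
\]
The middle group is obtained from $KO_*^G(pt)$ by inverting the Euler class of $\HH$.
Complexification maps it to $R(G)[(2-\HH)^{-1}]$.
So each of its elements $\lambda$ has a character $\chi_g(\lambda)$, defined for $g\neq1$.

\begin{lemma}\label{four}
If $\partial\lambda=0$ and $\chi_z(\lambda)=0$ for all $z\in U(1)\setminus\{1\}$, then $\chi_j(\lambda)\in4\Z$.
\end{lemma}

\begin{proof}
The class $\lambda$ comes from $KO_4^G(pt)$, so its complexification is a virtual quaternionic representation (\cite{AS2}).
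Hence $\C$ and $\tR\otimes\C$ occur in it with even multiplicities $2m_+$ and $2m_-$.
Every other irreducible representation of $G$ is induced from a non-trivial character of $U(1)$.
It has no $U(1)$-fixed vector, and $j$ has trace zero on it.
The assumption gives $m_++m_-=0$, and so $\chi_j(\lambda)=2m_+-2m_-=4m_+$.
\end{proof}

Passing from the base of a circle bundle to its total space, and then inducing from $U(1)$ to $G$, defines a transfer homomorphism (see \cite{LMS})
\[
t:KO_2(\CP^\infty)\longrightarrow KO_3^{U(1)}(EG)\longrightarrow KO^G_3(EG).
\]
If $d\equiv2\bmod8$ and $E\in KO(\cM)$, it takes the class of $E\cap[\cM]$ to that of $E\cap[G\times_{U(1)}N]$.
We regard $\eta^2$ as an element of $KO_2(\CP^\infty)$ by the inclusion of a point.

\begin{proposition}\label{class}
Suppose that $d\equiv2\bmod8$.
For each $J$, let $\alpha_J\in\{0,1\}$ represent $\alpha(\cM;\pi^J(T\cM))\in KO_d\cong\Z_2$.
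Then there is $\lambda_J\in KO_4^G(\HH^\infty,EG)$ such that

$(1)$ $\partial\lambda_J=\alpha_J\,t(\eta^2)$,

$(2)$ $\chi_z(\lambda_J)=0$ for $z\in U(1)\setminus\{1\}$,

$(3)$ $\chi_j(\lambda_J)=\pm2^{k-1-d/2}\,\Gamma\,e_J$, where $e_\emptyset=1$ and $e_J$ is an even integer for $J\neq\emptyset$.
\end{proposition}

\begin{proof}
Since $d=4k+n-b-1$, we have $b\equiv n+1\bmod4$.
By stabilizing we may assume that $c+b$ and $n+c+1$ are divisible by $4$.
Regard $[-1,1]$ as a subset of $\tR$, and put
\[
Z=D(V)\times[-1,1],\qquad F:Z\to W,\qquad F(v,y)=f(v)-yw .
\]
The map $F$ is $G$-equivariant, and $\dim Z-\dim W=d+2$.
We have $W=\HH^m\oplus\tR^{c+b}$, and $TZ$ is the pull-back of $V_\C\oplus\tR^{n+c+1}$.
So $W$ has an equivariant $KO$-Thom class $u_W$, and $Z$ is a spin $G$-manifold by Lemma \ref{lift}.
Let $E=\pi^J(V_\C-\underline{W}_\C)\in KO_G(T)$ be defined by equivariant exterior powers of the underlying real bundles.
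By (\ref{tangent}), its pull-back to $N$ descends to $\pi^J(T\cM)$.

Let $Z_0$ be the fixed set of $U(1)$ in $Z$, and put $B=Z\setminus Z_0$.
The map $F$ has no zero on the closure of a small invariant open neighborhood $A$ of $\partial Z_0$.
Since $\partial Z\subset A\cup B$, we can cap $E\cdot F^*u_W\in KO_G^*(Z,A)$ with $[Z]\in KO_*^G(Z,A\cup B)$, and get
\[
(E\cdot F^*u_W)\cap[Z]\in KO^G_{d+2}(Z,B).
\]
An equivariant embedding of $V_\C$ into a trivial bundle $T\times\HH^q$ gives a map $(Z,B)\to(\HH^\infty,EG)$.
We define $\lambda_J$ to be the image of this class.

(1) The boundary of the class is $\pm(E\cdot F^*u_W)\cap[\partial Z]$.
On $\partial Z$ the map $F$ is transverse to $0$, with zero set
\[
(N\times\{1\})\cup(jN\times\{-1\})=G\times_{U(1)}N .
\]
The $U(1)$-equivariant spin structure induced on $N$ descends to the given one on $\cM$.
Indeed, both come from spin structures on $I\otimes H$ which are defined by $L$ on $T\times\{pt\}$.
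Hence $\partial\lambda_J=\pm t(\kappa)$, where $\kappa\in KO_2(\CP^\infty)$ is the image of $\pi^J(T\cM)\cap[\cM]$.

The rational image of $\kappa$ is determined by the integrals of $u^i\,\mathrm{ch}(\pi^J(T\cM)\otimes\C)\hat A(T\cM)$.
These vanish by Lemma \ref{conjugation}, so $\kappa$ is a torsion class.
The reduced $KO$-homology of $\CP^\infty$ is torsion free.
To see this, note that each quotient $Q_i$ in the proof of Lemma \ref{circle lemma} is stably an even suspension of the cone of $\eta$.
By Wood's theorem its reduced $KO$-homology is the complex $K$-homology of a point, which is free and concentrated in even degrees.
Therefore $\kappa$ comes from a point, and $\kappa=\alpha_J\eta^2$.

(2) Restrict the action to $U(1)$.
Since $b>1$, we can take a small $w'\in\R^b$ which is linearly independent of $w$.
Then $F$ is $U(1)$-equivariantly homotopic to $F-w'$ as a map $(Z,A)\to(W,W\setminus\{0\})$, and $F-w'$ has no zero on $Z_0$.
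So $F^*u_W$ comes from a pair $(Z,A')$ with $A'$ open and $A'\cup B=Z$.
The cap product is then zero.

(3) The fixed points of $j$ in $Z$ are the points of $T[2]$ in the zero section, with $y=0$.
They are isolated and interior.
The localization theorem (\cite{AS1}), applied to the cyclic group generated by $j$, gives
\[
\chi_j(\lambda_J)=\pm\sum_{x\in T[2]}\chi_j(E_x)\,\frac{\chi_j(e(W))}{\chi_j(e(T_xZ))}.
\]
By (\ref{euler}) and Lemma \ref{lift}, the quotient is, up to a sign independent of $x$,
\[
\frac{2^{m+(c+b)/2}}{\ve(x)\,2^{m+k+(n+c+1)/2}}=\ve(x)\,2^{k-1-d/2}.
\]
Finally, $j$ acts on $\HH$ by two rotations of angle $\pi/2$.
So the total $KO$-Pontryagin class of $(V_\C)_x-W_\C$ has character $(1-2t)^{2k}$ at $j$.
Thus $e_J=\chi_j(E_x)$ does not depend on $x$, and it is even unless $J=\emptyset$.
\end{proof}

\begin{theorem}\label{spin thm}
Let $M$ be a spin $4$-manifold with $b^+(M)>1$ and $\tau(M)=-16k$, and let $\cL$ be induced by a spin structure.
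Suppose that $d=4k+b_1(M)-b^+(M)-1\geq0$.

$(1)$ If $d\equiv\rho\bmod8$ with $\rho\in\{0,1,2\}$, then
\[
\nu=2^{\,k-1-(d+\rho)/2}\,\Gamma
\]
is an integer.
For $\rho=1,2$ we have $\sigma^0_M=\nu\mu_d$.
For $\rho=0$ we have $\hat A(\cM)\equiv\nu\bmod2$.

$(2)$ If $d\equiv3,5,6,7\bmod8$, then $\sigma_M^0=0$.

\noindent
The same statements hold for every $G$-monopole map.
\end{theorem}

\begin{proof}
Let $f$ be a $G$-monopole map.
If $d\not\equiv0\bmod4$, the Stiefel-Whitney numbers of $\cM$ vanish.
For even $d$ this is Lemma \ref{conjugation}, and for odd $d$ it holds because $T\cM$ is stably complex.
Since $KO_d=0$ for $d\equiv3,5,6,7\bmod8$, (2) follows from Theorem \ref{ABP}.

To prove (1) we compare $f$ with a model.
The Hopf map $h:\HH\to\operatorname{Im}\HH=\tR^3$, $h(q)=\bar qiq$, is a $G$-monopole map whose moduli space is one regular point.
The map $h\times h\times h$ has $k=3$, $d=2$ and $\Gamma=\pm1$.
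By Proposition \ref{product} its invariant is $\eta^2$.
So Proposition \ref{class} provides a class $\lambda'$ with
\[
\partial\lambda'=t(\eta^2),\qquad\chi_z(\lambda')=0,\qquad\chi_j(\lambda')=\pm2 .
\]

Suppose that $\rho=2$, and let $\lambda_J$ be the classes associated with $f$.
Then $\chi_j(\lambda_J)=\pm2\nu e_J$.
Lemma \ref{four} applies to $\lambda_J-\alpha_J\lambda'$, and gives
\[
\nu e_J\in\alpha_J+2\Z .
\]
For $J=\emptyset$ this says that $\nu$ is an integer whose parity is $\alpha(\cM)$.
For $J\neq\emptyset$ it then says that $\alpha_J=0$.
Hence $\sigma^0(f)=\nu\mu_d$ by Theorem \ref{ABP}.

Suppose that $\rho$ is $0$ or $1$.
Multiplying $f$ by $2-\rho$ copies of $h$ increases both $k$ and $d$ by $2-\rho$, and does not change $\Gamma$.
The new map has dimension congruent to $2$ modulo $8$, and the same value of $\nu$.
So $\nu$ is an integer, and Proposition \ref{product} gives
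\[
\eta^{2-\rho}\sigma^0(f)=\nu\mu_{d+2-\rho}.
\]
If $\rho=0$, we apply $\alpha$ and obtain $\hat A(\cM)\equiv\nu\bmod 2$.
If $\rho=1$, multiplication by $\eta$ is injective on $KO_d$.
So $\sigma^0(f)$ and $\nu\mu_d$ have the same characteristic numbers, and they are equal.
\end{proof}

\begin{remark}
We can apply the theorem to all the restrictions $f_K$.
By (\ref{split}) and Proposition \ref{framed}, the whole class $\sigma_M\in\Omega_d^{spin}(T)$ of a spin structure is then determined by the family of Dirac operators, $L$ and the ordinary invariants.
The order which appears in Theorem \ref{criterion} is determined by $k$, $b^+$ and the signs $\ve(x)$ alone.
The integrality of $\nu$ is a $10/8$-type statement of the kind proved by Furuta and Kametani (\cite{FK}), and the case $d=0$ is a form of the known results on ordinary invariants (\cite{MS,RS,Ba}).
We do not claim these two points as new.
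\end{remark}

\subsection{Examples}\label{examples}

We begin with $b_1=0$.
Then $\Gamma=\pm1$, and $\nu$ is odd exactly when $d+\rho=2k-2$.
Since $d=4k-b^+-1$, we obtain the following.

\begin{corollary}\label{b1 zero}
Let $M$ be a spin $4$-manifold with $b_1=0$, $b^+>1$, $b^+\not\equiv3\bmod4$ and $\tau=-16k$.
The invariant $\sigma_M$ of a spin structure is non-zero if and only if
\[
k\equiv2\bmod4,\quad b^+=2k+2,\qquad\text{or}\qquad k\equiv3\bmod4,\quad b^+=2k+3 .
\]
\end{corollary}

\begin{remark}\label{open}
The first two cases, $(k,b^+)=(2,6)$ and $(3,9)$, are realized by the sums of two and three $K3$ surfaces.
The next ones are $(6,14)$ and $(7,17)$.
Such manifolds would violate the $11/8$ conjecture, but they are not excluded by the bounds of \cite{HLSX} and \cite{LQ}.
Their invariants would be $\mu_9$ and $\mu_{10}$.
So a proof that only $\mu_1$ and $\mu_2$ occur in Corollary \ref{sphere}, or that $i=0$ in Corollary \ref{converse}, would settle new cases of that conjecture.
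We have no such proof.
\end{remark}

To compute $\Gamma$ for $b_1>0$, identify $T[2]$ with $\{0,1\}^n$ and write
\[
\ve(x)=(-1)^{\sum_Kp_Kx_K},\qquad x_K=\prod_{i\in K}x_i,\qquad p_K\in\Z_2 .
\]
Let $\gamma_1,\dots,\gamma_n$ be the basis of $H^1(M;\Z)$ which gives the coordinates of $T$.
For $|K|=4$ put $q_K=\langle\prod_{i\in K}\gamma_i,[M]\rangle$.
The relation between the signs and the second Chern class in the next proof is known (see \cite{DG}); we include an argument.

\begin{lemma}\label{quartic}
We have $p_K\equiv q_K\bmod2$ for $|K|=4$, and $p_K=0$ for $|K|>4$.
\end{lemma}

\begin{proof}
Let $|K|=4$, $y\in T[2]$ and $T'=y+T_K$.
The index theorem for families gives $\langle c_2(V_\C),[T']\rangle=\pm q_K$ (see \cite{LL}).
We claim that this number has the parity of the number of $x\in T'\cap T[2]$ with $\ve(x)=-1$.

Suppose that $V_\C$ has rank $2r\geq4$.
Linearly dependent pairs of vectors in a fiber have real codimension $4r-2>4$.
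So there is a section $v$ over $T'$, non-zero on $T'\cap T[2]$, such that $v(x)$ and $jv(-x)$ are everywhere independent.
They span an invariant subbundle, whose volume element $v(x)\wedge jv(-x)$ is $j$-invariant and is a positive multiple of the standard one at the fixed points.
Passing to the orthogonal complement changes neither $c_2$ nor the signs.
So we may assume that the rank is $2$.

Now the metric and $s$ define a fiberwise quaternionic structure $j'$, by $j'v\perp v$ and $v\wedge j'v=|v|^2s$.
It commutes with $j$, and $j'=\ve(x)j$ at a fixed point $x$.
So $-jj'$ is a complex linear involution which covers $-1$ and acts by $\ve(x)$ at the fixed points.
A generic invariant section has a non-degenerate zero at each fixed point with $\ve(x)=-1$, and no zero at the other fixed points.
Its remaining zeros occur in pairs.
This proves the claim.

The claim says that $\sum_{K'\supset K}p_{K'}y_{K'\setminus K}\equiv q_K \bmod 2$ for every $y$.
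Hence $p_K\equiv q_K$, and $p_{K'}=0$ whenever $K'$ properly contains $K$.
\end{proof}

\begin{corollary}\label{cup}
Let $l$ be $2$ or $3$, and let $M$ be a spin $4$-manifold with
\[
b_1=4m,\qquad b^+=3l,\qquad\tau=-16(l-m).
\]
Let $Q$ be the number of partitions of $\{1,\dots,4m\}$ into $m$ sets $K$ with $|K|=4$ and $q_K$ odd.
Then $\sigma^0_M=Q\eta^{l-1}$ for every spin structure and every $L$.
In particular $\sigma_M^0\neq0$ if the oriented cohomology ring of $M$ modulo torsion is that of a sum of $l$ manifolds, each a $K3$ surface or a $4$-torus.
\end{corollary}

\begin{proof}
We have $d=\rho=l-1$ and $\nu=2^{-m}\Gamma$.
Up to an overall sign, $\ve(x)$ is the product of the factors $1-2x_K$ over the non-empty $K$ with $p_K=1$.
Expanding the product and summing over $x$, we get
\[
\pm\Gamma=\sum_{\cS}(-2)^{|\cS|}\,2^{\,4m-|\bigcup\cS|},
\]
where $\cS$ runs over the collections of such sets $K$.
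By Lemma \ref{quartic}, $|\bigcup\cS|\leq4\min(|\cS|,m)$.
So the power of $2$ in a term is at least $m$, with equality exactly when $\cS$ is a partition into $m$ sets of four elements.
Thus $\nu\equiv Q\bmod2$.
For the rings in the last assertion, $Q=1$ in the standard basis.
\end{proof}

If $\sigma_M\neq0$, the Seiberg-Witten equations have a solution for every metric and perturbation.
The same is true after blowing up, by Theorem \ref{Bauer}, since the Seiberg-Witten map of $\overline{\CP^2}$ with $c_1^2=-1$ is homotopic to the identity.
As in \cite{S}, the argument of \cite{KM} then gives the following.

\begin{corollary}\label{adjunction}
Suppose that $(M,\cL)$ satisfies the condition of Theorem \ref{criterion}, or is as in Theorem \ref{spin thm} $(1)$ with $\nu$ odd.
Then every connected oriented closed surface $\Sigma\subset M$ with $g(\Sigma)>0$ and $\Sigma\cdot\Sigma\geq0$ satisfies
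\[
2g(\Sigma)-2\geq\Sigma\cdot\Sigma+|\langle c_1(\det\cL),[\Sigma]\rangle| .
\]
\end{corollary}

\begin{example}
Let $M_1$ be any smooth $4$-manifold which is oriented homotopy equivalent to $K3\#K3$, $K3\#T^4$ or $T^4\#T^4$, with a spin structure.
We do not assume that $M_1$ splits smoothly.
By Corollary \ref{cup}, $\sigma^0_{M_1}=\eta$.
Let $M_2$ be a symplectic $4$-manifold with $b^+>1$ whose canonical spin$^c$ structure satisfies $(*)$, for instance a product of two surfaces of odd genus.
Then $\sigma^0_{M_2}=\pm1$ by \cite{T}.
Theorem \ref{sum thm} gives
\[
\sigma^0_{M_1\#M_2}=\eta^2\neq0 .
\]
So the inequality of Corollary \ref{adjunction} holds on $M_1\#M_2$, although the summand $M_1$ has no almost complex structure.
\end{example}

\end{document}
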